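\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Maximum entropy solution of the inverse problem at arbitrary density:
existence, stability and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on the determination of a pair potential from the radial
distribution function. They hold for hard-core and Lennard-Jones type interactions at any
density and temperature, phase coexistence included. First, at given density the Boltzmann
factor of the potential is a Lipschitz function of the distribution function in the Hellinger
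distance, uniformly in the volume. Second, we give a necessary and sufficient condition for
data prescribed on a finite range of distances to be generated by a pair potential in the
thermodynamic limit. The condition is met by hard spheres with bounded many-body interactions
of finite range. Third, integral feedback schemes recover the potential from any starting
point, and one of them has a mean square error of order $1/n$ after $n$ equilibrium samples,
whatever the size of the system.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the reconstruction of the pair potential of a classical fluid from its density
and its radial distribution function (RDF). Henderson \cite{Henderson} showed that the answer
is unique, and Frommer, Hanke and Jansen \cite{FHJ} proved his theorem in the thermodynamic
limit. Uniqueness does not tell us whether a potential exists for given data, whether nearly
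equal data force nearly equal potentials, or whether the iterations used in practice converge.
These questions matter most for dense fluids, whose structure responds weakly to the attractive
forces. Reatto \cite{Reatto} accordingly asked for inversion schemes that remain reliable at all
densities and for all shapes of the potential.

Most practical schemes correct a trial potential by comparing a simulated RDF with the target.
Examples are iterative Boltzmann inversion \cite{Schommers,Soper}, the Newton method of
Lyubartsev and Laaksonen \cite{LL}, the continuous refinement of Almarza and Lomba \cite{AL}
and Shell's relative entropy minimization \cite{Shell}. D'Alessandro and Cilloco \cite{DC}
maximize the entropy under the constraint that the relative entropy of the model and target
RDFs vanishes, and obtain the potential as the limit of the integral term of a feedback
controller. They solve the low density case analytically. At high density their evidence is
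numerical, and the target is assumed to come from a pair potential.

Rigorous existence results concern either finite or dilute systems. Chayes, Chayes and Lieb
\cite{CCL,CC} treated finite systems by convex duality. In infinite volume Koralov
\cite{Koralov} constructed a hard-core potential when the density is small and the RDF is close
to one outside the core. Frommer, Kuna and Tsagkarogiannis \cite{FKT} give an inversion formula
that uses correlation functions of higher order too. The general existence problem is discussed
in \cite{KLS} and is listed as open in \cite{FHJ}. Zhang and Torquato \cite{ZT} conjectured
that the RDF of any homogeneous system can be reproduced by an effective pair interaction.

On stability, the closest work is that of Frommer and Hanke. They proved that the pressure is
strictly convex in the potential \cite{FH22}, and they studied the growth with the volume of the
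variance of pair statistics \cite{FH26a}. In the gas phase they showed that the linearized map
from potential to RDF has no bounded inverse in a weighted supremum norm, because changes deep
in the core are almost invisible \cite{FH26b}. On convergence, Hanke \cite{Hanke} proved that a
step of iterative Boltzmann inversion is well defined near the solution, again in the gas phase.

The purpose of the present work is to answer the three questions with no assumption of low
density, of decay of correlations or of uniqueness of the phase. Theorem \ref{thm:stab} turns
Henderson's theorem into a Lipschitz estimate, for potentials of infinite range. Theorem
\ref{thm:exist} characterizes the data on a finite range of distances that come from a pair
potential in the thermodynamic limit. Theorem \ref{thm:conv} proves global convergence, with
rates, for two integral controllers. To our knowledge none of these statements was available.

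Section \ref{sec:theory} contains the statements and their proofs. Section \ref{sec:appl}
applies them to the Lennard-Jones fluid and to a fluid with many-body forces, and section
\ref{sec:disc} discusses their scope.

\section{Theory}\label{sec:theory}

\subsection{Statistical description of the fluid}

\subsubsection{Potentials and equilibrium states}

We work in dimension $d$ and in the grand canonical ensemble. The pair potential $u$ and the
chemical potential $\mu$ are measured in units of $k_BT$, and $z=e^{\mu}$.

Fix $r_0,\bar\mu>0$ and two radial non-increasing functions. The first, $\omega\ge0$, vanishes
for $|x|\ge r_0$ and has $\int\omega=\infty$. The second, $\psi>0$, is bounded and integrable.
The corresponding \emph{class} consists of the pairs $(\mu,u)$, with
$u:\R^d\to\R\cup\{+\infty\}$ even and measurable, such that
\be\label{class}
|\mu|\le\bar\mu,\qquad u\ge\omega-\psi,\qquad u(x)\le\psi(x)\ \text{ for } |x|\ge r_0 .
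\ee
None of these parameters has to be small. Unless stated otherwise, positive constants
$c,C,m,M$ depend only on $d$ and on the class. They never depend on the volume.

The potential $\omega-\psi$ is superstable \cite{Ruelle}. Hence there are $A>0$ and $B$ such
that, throughout the class, the energy of a finite configuration $X$ satisfies
\be\label{ss}
H(X)=\sum_{\{x,y\}\subset X}u(x-y)\ \ge\ \sum_{i}\,(An_i^2-Bn_i),
\ee
where $n_i$ is the number of particles in the unit cube labelled by $i\in\mathbb Z^d$.

A \emph{box} is a cube $\Lambda$ of integer side $L>2r_0$, with free boundary conditions or with
periodic ones and the minimum image convention. Inequality \eqref{ss} also holds in a periodic
box. To see this, set $u$ to zero outside the centred cube of side $L$, which preserves
\eqref{class}, and apply \eqref{ss} to a large number of periodic copies of $X$. The pressure of
a box is $p(\mu,u)=L^{-d}\ln Z$, with $Z$ the partition function. The pressure in $\R^d$ is its
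limit along free boxes. In all cases $p\ge0$.

An \emph{equilibrium state} is either the Gibbs measure of a periodic box or any translation
invariant tempered Gibbs measure in $\R^d$. Integrals over separations run over the centred box
or over $\R^d$, respectively. In $\R^d$ we assume in addition, as in \cite{FH22}, that $u$ is
either bounded outside every neighbourhood of the origin, or infinite on a centred ball and
bounded outside it. Bounded perturbations preserve this property.

The weight for inserting a particle at $x$ is
$\lambda_x(X)=z\exp[-\sum_{y\in X}u(x-y)]$. Gibbs measures obey the Georgii-Nguyen-Zessin
identity \cite{NZ}
\be\label{gnz}
\E\sum_{x\in X}F(x,X\setminus x)=\int dx\,\E\,[\lambda_x(X)F(x,X)] .
\ee
The density and the pair density are therefore
\be\label{cavity}
\rho(x)=\E\lambda_x,\qquad \rho_2(x,y)=e^{-u(x-y)}\,Y(x,y),\qquad Y(x,y)=\E\,\lambda_x\lambda_y .
\ee
We call $Y$ the cavity function. For a stationary process $\rho$ is constant, $\rho_2$ is a
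function of the separation, and the RDF is $g=\rho_2/\rho^2$.

Let $P$ be a stationary point process in $\R^d$ with finite density. Its entropy density is
$s(P)=1-\lim L^{-d}D(P_\Lambda\|\Pi_\Lambda)$, where $D$ is the relative entropy and $\Pi$ is the
Poisson process of unit intensity. Its energy density is $U(u,P)=\frac12\int u\rho_2$ if local
particle numbers have finite second moments, and $+\infty$ otherwise. When $s(P)$ and these
moments are finite, $\rho_2$ exists as a function and $\int\psi\rho_2<\infty$. We shall use the
following theorem of Georgii and Zessin \cite{GZ,G94,G95} (see also Theorem A of \cite{FH22}).

\medskip\noindent
\textbf{Variational principle.} \emph{The functional $P\mapsto s(P)+\mu\rho-U(u,P)$ is affine,
and its upper level sets are compact in the topology of local convergence. Its maximum is
$p(\mu,u)$, and its maximizers are exactly the equilibrium states of $(\mu,u)$ in $\R^d$.}
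\medskip

It follows that every equilibrium state of $(\mu,u)$ satisfies
\be\label{tangent}
p(\mu+\nu,u+h)\ \ge\ p(\mu,u)+\nu\rho-\tfrac12\int h\rho_2
\ee
for all real $\nu$ and all even $h$ with $h/\psi$ bounded. In a periodic box \eqref{tangent} is
Jensen's inequality.

\subsubsection{Bounds on the cavity function}

For a bounded region $\Delta$, let $H_\Delta$ be the energy of the pairs with at least one member
in $\Delta$. Let $Z_\Delta\ge1$ be the partition function of $\Delta$ in the field of the
particles $X\setminus\Delta$. For the moment we allow a position dependent activity, bounded by
$\bar z$. The conditional Gibbs law gives
$\E[e^{H_\Delta}\,|\,X\setminus\Delta]\le e^{\bar z|\Delta|}/Z_\Delta$, so by Jensen's inequality
\be\label{jensen}
\E H_\Delta+\E\ln Z_\Delta\ \le\ \bar z\,|\Delta| .
\ee
This one inequality bounds $Y$ from both sides. The lower bound involves the attractive part
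$u^-=\max(-u,0)$ only through its mean energy, which will be essential for existence.

\begin{lemma}\label{lem:low}
Consider a Gibbs measure of activity $z$ with $u\le\psi$ for $|x|\ge r_0$. Suppose that
$\rho(x)\le\bar\rho$ and $\int u^-(x-y)\rho_2(x,y)\,dy\le\bar e$ for all $x$. If $n\ge0$ and
$\Delta$ contains all points within distance $r_0$ of $x_1,\dots,x_n$, then
\be\label{low}
\E\Big[\mathbf 1_{\{X\cap\Delta=\emptyset\}}\prod_{j=1}^n\lambda_{x_j}\Big]\ \ge\
z^n\exp\Big[-n\bar\rho\int\psi-(z+\bar e)|\Delta|\Big].
\ee
\end{lemma}

\begin{proof}
The left side equals $\E[Z_\Delta^{-1}\prod_j\lambda_{x_j}(X\setminus\Delta)]$. We have
$\E\ln\lambda_{x_j}(X\setminus\Delta)\ge\mu-\bar\rho\int\psi$. Since
$\E H_\Delta\ge-\bar e|\Delta|$, inequality \eqref{jensen} gives
$\E\ln Z_\Delta\le(z+\bar e)|\Delta|$. Jensen's inequality completes the proof.
\end{proof}

The upper bounds in the next lemma are a form of Ruelle's estimates \cite{Ruelle}. We prove them
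because we need constants that are uniform over the class.

\begin{lemma}\label{lem:cav}
In every box $\E\lambda_x^4\le M^4$. In every box and in every equilibrium state, almost
everywhere,
\be\label{bounds}
m\le\rho\le M,\qquad m^2e^{-u}\le\rho_2\le M^2e^{-u}.
\ee
For two members of the class, in a box or in $\R^d$,
\be\label{plip}
|p(\mu,u)-p(\mu',v)|\le M|\mu-\mu'|+\tfrac12M^2\int|e^{-u}-e^{-v}| .
\ee
\end{lemma}

\begin{proof}
We first bound $q_i=\E n_i^2$ in a box with activity at most $\bar z$. These numbers are finite
by \eqref{ss}. Let $\psi_k$ be the value of $\psi$ at distance $\max(|k|_\infty-1,0)$, so that
$\sum_{k\in\mathbb Z^d}\psi_k<\infty$. Let $\Delta$ be a union of unit cubes. We combine
\eqref{ss} and \eqref{jensen} with $An^2-Bn\ge An^2/2-B^2/(2A)$ and $2n_in_j\le n_i^2+n_j^2$.
The result is
\be\label{block}
\frac A2\sum_{i\in\Delta}q_i\le C_0|\Delta|
+\frac12\sum_{i\in\Delta,\ j\notin\Delta}\psi_{j-i}\,(q_i+q_j),
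\qquad C_0=\bar z+\frac{B^2}{2A}.
\ee
Choose an integer $\ell$ so large that
$\varepsilon_\ell=\sum_k\psi_k\min(1,|k|_1/\ell)\le 3^{-d}A/4$. If $L<3\ell$, the choice
$\Delta=\Lambda$ bounds all the $q_i$.

Otherwise let $T$ be the largest value of $\sum_{i\in Q}q_i$ over cubic blocks $Q$ of side
$\ell$. Fix a maximizing $Q$, and sum \eqref{block} over the blocks $\Delta$ of side $\ell$ that
meet $Q$. There are at most $(2\ell)^d$ of them. They lie in a block of side $3\ell$, and they
cover each $i\in Q$ exactly $\ell^d$ times. At most $\ell^d\min(1,|k|_1/\ell)$ of them contain a
given $i$ without containing $i+k$. Thus
\[
\tfrac12A\,\ell^dT\le C_0(2\ell)^d\ell^d+3^d\ell^d\varepsilon_\ell\,T ,
\]
and $T\le4C_0(2\ell)^d/A$. So $q_i$ is bounded in terms of $\bar z$ and the class.

Next, $\lambda_x^4\le z^4e^{\Theta}$ with $\Theta=4\sum_{y\in X}\psi(x-y)$. Let $\E'$ refer to
the measure reweighted by $e^\Theta$. This is a Gibbs measure with activity at most
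$ze^{4\psi(0)}$, so $\E'\Theta\le C$ by the first step. Then
$1/\E e^{\Theta}=\E'e^{-\Theta}\ge e^{-C}$. This proves the moment bound and, through
\eqref{cavity}, the upper bounds \eqref{bounds} in a box.

In a box $\partial_\mu\ln Z=\int\rho$. Along the path $e^{-u_t}=(1-t)e^{-u}+te^{-v}$, which stays
in the class, $\partial_t\ln Z=\frac12\iint(e^{-v}-e^{-u})Y_t$. This gives \eqref{plip} in boxes
and hence in $\R^d$.

Now take for $M$ the constant of the larger class with parameters $2\psi$ and $\bar\mu+1$. For an
equilibrium state in $\R^d$, compare \eqref{tangent} with \eqref{plip}, first for
$(\nu,h)=(t,0)$ and then for $(\nu,h)=(0,-t\psi\mathbf 1_E)$ with $E$ any symmetric set. Letting
$t\downarrow0$ gives $\rho\le M$ and $\int_E\psi\rho_2\le M^2\int_E\psi e^{-u}$. These are the
upper bounds \eqref{bounds}. The lower bounds follow in all geometries from Lemma \ref{lem:low}
with $n=1,2$, $\bar\rho=M$ and $\bar e=M^2e^{\psi(0)}\int\psi$.
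\end{proof}

\subsubsection{Fluctuations of the pair function}

The response of the RDF to a change of the potential is a covariance of pair sums. Stability of
the inversion therefore requires a lower bound on their fluctuations. For the particle number
such a bound goes back to Ginibre \cite{Ginibre}, and Dereudre and Flimmel \cite{DF} derived one
from \eqref{gnz}. For pair statistics the closest precedent is \cite{FH26a}. We need a bound by a
norm of the test function that is uniform over the class.

\begin{lemma}\label{lem:var}
In a box, let $F=\sum_{\{x,y\}\subset X}h(x-y)-\nu N$, where $h$ is bounded and even and $N$ is
the number of particles. Then
\be\label{var}
\Var F\ge c\iint_{\Lambda^2}h^2e^{-u},\qquad
\Var F\ge\frac{c}{|\Lambda|}\Big(\iint_{\Lambda^2}h\rho_2-\nu\int_\Lambda\rho\Big)^2 .
\ee
\end{lemma}

\begin{proof}
Write $h_{xy}=h(x-y)$, $e_{xy}=e^{-u(x-y)}$, $f_{xy}=e_{xy}-1$,
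$\lambda_{xy}=e_{xy}\lambda_x\lambda_y$ and $\nabla_xF(X)=F(X\cup x)-F(X)$. By \eqref{class},
$\sup|f|$ and $\int|f|$ are at most $C$. All functions below grow at most exponentially in $N$,
so they are integrable by \eqref{ss}. Define
\[
G=\sum_{s,t\in X,\ s\ne t}h_{st}-2\sum_{s\in X}\int h_{st}\lambda_t\,dt
+\iint h_{st}\lambda_{st}\,ds\,dt .
\]
Applying \eqref{gnz} twice to the first term and once to the second, we find for any such
function $F'$
\be\label{dual}
\E[F'G]=\iint h_{xy}\,\E[\lambda_{xy}\nabla_x\nabla_yF']\,dx\,dy .
\ee
In particular $\E G=0$. Since $\nabla_x\nabla_yF=h_{xy}$, we also have
$\E[FG]=\iint h^2\rho_2$.

To find $\E G^2$ we put $F'=G$. From $\lambda_t(X\cup x)=e_{tx}\lambda_t(X)$ we get
\begin{align*}
\nabla_x\nabla_yG={}&2h_{xy}
-2\int\lambda_t\,(h_{xt}e_{tx}f_{ty}+h_{yt}e_{ty}f_{tx})\,dt
-2\sum_{s\in X}\int h_{st}\lambda_tf_{tx}f_{ty}\,dt\\
&+\iint h_{st}\lambda_{st}\,(e_{sx}e_{tx}-1)(e_{sy}e_{ty}-1)\,ds\,dt .
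\end{align*}
Inside \eqref{dual}, identity \eqref{gnz} turns the sum over $s$ into an integral and replaces
$\lambda_{xy}\lambda_t$ by $e_{sx}e_{sy}\lambda_{xy}\lambda_{st}$. After symmetrization in $s$
and $t$, the last two terms combine into the kernel
\begin{align*}
J&=(e_{sx}e_{tx}-1)(e_{sy}e_{ty}-1)-e_{sx}e_{sy}f_{tx}f_{ty}-e_{tx}e_{ty}f_{sx}f_{sy}\\
&=f_{sx}f_{ty}+f_{tx}f_{sy}-f_{sx}f_{ty}f_{tx}f_{sy}.
\end{align*}
With $\tilde h=he^{-u}$, and integrating over all the points that appear, we obtain
\be\label{G2}
\E G^2=2\int h_{xy}^2\,\rho_2(x,y)
-4\int\tilde h_{xy}\tilde h_{xt}\,f_{ty}\,\E[\lambda_x\lambda_y\lambda_t]
+\int\tilde h_{xy}\tilde h_{st}\,J\,\E[\lambda_x\lambda_y\lambda_s\lambda_t].
\ee
The expectations are bounded by Lemma \ref{lem:cav} and H\"older's inequality. Moreover
$|J|\le C(|f_{sx}f_{ty}|+|f_{tx}f_{sy}|)$, so each point of one pair is tied to a different point
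of the other. This is why no decay of correlations is needed. Convolution with $|f|$ in one or
both variables is bounded on $L^2(\Lambda^2)$, and $\tilde h^2\le e^{\psi(0)}h^2e^{-u}$. Hence
$\E G^2\le C\iint h^2e^{-u}$. The first claim now follows from
$\Var F\cdot\E G^2\ge(\E[FG])^2$ and \eqref{bounds}.

For the second claim use $G_1=N-\int\lambda_x\,dx$, which satisfies
$\E[F'G_1]=\int\E[\lambda_x\nabla_xF']\,dx$. Then $\E G_1=0$,
$\E[FG_1]=\iint h\rho_2-\nu\int\rho$ and $\E G_1^2=\int\rho-\iint fY\le C|\Lambda|$.
\end{proof}

\begin{lemma}\label{lem:sc}
Let $(\mu,u)$ and $(\mu+\nu,u+h)$ belong to the class, with $|h|\le b$. Every equilibrium state
of $(\mu,u)$ satisfies
\be\label{strong}
p(\mu+\nu,u+h)\ \ge\ p(\mu,u)+\nu\rho-\tfrac12\int h\rho_2+c_b\int h^2e^{-u},
\ee
where $c_b>0$ depends only on $b$ and the class. If $h=0$ for $|x|\ge r_0$, the term $c_b\nu^2$
can be added on the right.
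\end{lemma}

\begin{proof}
Put $p(t)=p(\mu+t\nu,u+th)$ for $0\le t\le1$. In a box, Lemma \ref{lem:var} gives
\[
p''(t)=\frac{\Var_tF}{|\Lambda|}\ \ge\ \alpha_L:=\frac{ce^{-b}}{|\Lambda|}\iint_{\Lambda^2}h^2e^{-u}.
\]
The number $\alpha_L$ equals $\alpha=ce^{-b}\int h^2e^{-u}$ in a periodic box and tends to it
along free boxes. So $p(t)-\alpha t^2/2$ is convex, both in a periodic box and in $\R^d$. By
\eqref{tangent} its right derivative at $0$ is at least $\nu\rho-\frac12\int h\rho_2$. This
proves \eqref{strong}.

Suppose $h=0$ for $|x|\ge r_0$. Then $\alpha_L\ge2^{-d}\alpha$, and
$\int|h|e^{-u}\le C(\int h^2e^{-u})^{1/2}$. The two inequalities \eqref{var}, together with
\eqref{bounds}, give
\[
m|\nu|\le C\,p''(t)^{1/2}+M^2e^b\int|h|e^{-u}\le C_b\,p''(t)^{1/2}.
\]
The same argument then applies with $\alpha$ replaced by a multiple of $\alpha+\nu^2$.
\end{proof}

\subsection{Maximum entropy solution at arbitrary density}

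\subsubsection{Stability of the solution}

The constraint imposed in \cite{DC} is the vanishing of
\[
K(g\|g')=-\frac\rho2\int\Big[g\ln\frac{g}{g'}-g+g'\Big].
\]
In the low density limit $g=e^{-u}$, so $K$ compares the two Boltzmann factors directly. We show
that it controls their distance at every density.

\begin{theorem}\label{thm:stab}
Let $(\rho,\rho_2)$ and $(\rho',\rho_2')$ belong to equilibrium states of two members $(\mu,u)$
and $(\mu',v)$ of the class, both in the same periodic box or both in $\R^d$. Let
$\cD=\{u\ne v\}$. Then
\be\label{stab}
\int\big(e^{-u/2}-e^{-v/2}\big)^2\le
C\int_{\cD}\Big(\sqrt{\rho_2}-\sqrt{\rho_2'}\Big)^2+C\,|\mu-\mu'|\,|\rho-\rho'| .
\ee
In particular, if $\rho=\rho'$,
\be\label{stab2}
\int\big(e^{-u/2}-e^{-v/2}\big)^2\le C'\int_{\cD}\big(\sqrt g-\sqrt{g'}\big)^2
\le C''\,|K(g\|g')| .
\ee
\end{theorem}

\begin{proof}
Let $\delta^2$ be the integral on the right of \eqref{stab}, and let $b=2\ln(2M/m)$. Let
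$\cD_1\subset\cD$ be the set where $|u-v|>b$, including the points where exactly one potential is
infinite. At a point of $\cD_1$ with $u<v$, the bounds \eqref{bounds} give
\[
\sqrt{\rho_2}-\sqrt{\rho_2'}\ \ge\ me^{-u/2}-Me^{-v/2}\ \ge\ \tfrac12me^{-u/2}.
\]
The case $v<u$ is symmetric. Therefore
\be\label{D1}
\int_{\cD_1}\big(e^{-u/2}-e^{-v/2}\big)^2\le\int_{\cD_1}|e^{-u}-e^{-v}|\le4\delta^2/m^2 .
\ee

Let $h=v-u$ on $\cD\setminus\cD_1$ and $h=0$ elsewhere, and put $I^2=\int h^2e^{-u}$, which is
finite. At each point $u+h$ and $v-h$ take one of the values $u$, $v$, so they satisfy
\eqref{class}. Lemma \ref{lem:sc} gives
\begin{align*}
p(\mu',u+h)&\ge p(\mu,u)+(\mu'-\mu)\rho-\tfrac12\int h\rho_2+cI^2,\\
p(\mu,v-h)&\ge p(\mu',v)+(\mu-\mu')\rho'+\tfrac12\int h\rho_2' .
\end{align*}
Outside $\cD_1$ we have $u+h=v$ and $v-h=u$. By \eqref{plip} and \eqref{D1}, the two left sides
are thus at most $p(\mu',v)+C\delta^2$ and $p(\mu,u)+C\delta^2$. Adding the inequalities,
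\[
cI^2\le C\delta^2+\tfrac12\int h(\rho_2-\rho_2')+(\mu-\mu')(\rho-\rho').
\]
On $\cD\setminus\cD_1$ we have $\sqrt{\rho_2}+\sqrt{\rho_2'}\le Ce^{-u/2}$, so the integral is at
most $CI\delta$. Hence $I^2\le C\delta^2+C|\mu-\mu'||\rho-\rho'|$. On the same set
$(e^{-u/2}-e^{-v/2})^2\le Ch^2e^{-u}$. Together with \eqref{D1} this proves \eqref{stab}. Finally,
\eqref{stab2} follows from $m\le\rho\le M$ and $g\ln(g/g')-g+g'\ge(\sqrt g-\sqrt{g'})^2$.
\end{proof}

The two potentials may have different cores and different tails. If they are radial, $\rho_2$
and $\rho_2'$ may be replaced by their spherical averages (in a box, provided that $\cD$ lies in
the ball of radius $L/2$). Indeed, averaging affects neither \eqref{bounds} nor the integrals
against the radial function $h$.

\subsubsection{Existence of the solution}

Measured and simulated RDFs are known in a window $W=\{|x|<R\}$. We fix any $R\ge r_0$ and a
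background potential $u_0$ satisfying the assumptions above. The background specifies the core
and the tail, as the hard sphere background of \cite{DC} does. We look for a bounded correction
inside $W$.

It is convenient to add to $W$ one point $*$ that carries the density and the chemical potential.
Functions on $\{*\}\cup W$ are always taken to be even on $W$, and we set
\[
\langle w,\tau\rangle=w(*)\tau(*)+\tfrac12\int_Ww\,\tau\,e^{-u_0}.
\]
The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to the measure that defines
this product. A bounded function $w$ specifies a model, and a stationary process $P$ has
\emph{data} $\tau_P$, according to
\[
\mu=-w(*),\quad u=u_0+w\mathbf 1_W;\qquad\quad
\tau_P(*)=\rho,\quad\tau_P(x)=e^{u_0(x)}\rho_2(x).
\]
We write $p(w)$ for the pressure of the model.

The models with $\|w\|_\infty\le b$ lie in one class, with $r_0$ replaced by $R$ and $\psi$ by a
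multiple of itself. Boxes now have $L>2R$. By Lemmas \ref{lem:cav} and \ref{lem:sc} there are
$a,\kappa>0$, depending on $b$, $R$ and $u_0$ but not on $L$, such that
\be\label{sc}
a\le\tau\le1/a,\qquad
p(w')\ge p(w)-\langle w'-w,\tau\rangle+\tfrac\kappa2\|w'-w\|_2^2 .
\ee
Here $\|w\|_\infty,\|w'\|_\infty\le b$, and $\tau$ denotes the data of any equilibrium state of
$w$. Exchanging the two models and adding, we obtain
\be\label{mono}
\langle w-w',\tau-\tau'\rangle\le-\kappa\|w-w'\|_2^2,
\qquad\text{so}\qquad \|w-w'\|_2\le\kappa^{-1}\|\tau-\tau'\|_2 .
\ee

For the existence problem we work in $\R^d$. Put $\cS(P)=s(P)-U(u_0,P)$, and call a stationary
process \emph{admissible} if $\cS(P)$ is finite. Its data are then integrable. The variational
principle becomes
\be\label{vp}
p(w)=\max_{P\ \rm admissible}\,[\cS(P)-\langle w,\tau_P\rangle].
\ee
If $u_0$ vanishes outside $W$, the data fix $U(u_0,P)$, and maximizing $\cS$ at given data is the
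same as maximizing the entropy.

One more notion is needed. Let $\Delta'\subset\Delta$ be concentric cubes of sides $2R$ and $4R$.
Let $\pi$ be the finite measure on configurations in $\Delta$ that gives weight $1$ to the empty
configuration, weight $dx$ to a single particle in $\Delta'$, weight
$\frac12e^{-u_0(x-y)}dx\,dy$ to two particles in $\Delta'$, and no weight to anything else. We
call $P$ \emph{nondegenerate} if the law $P_\Delta$ of $X\cap\Delta$ satisfies
$P_\Delta\ge\eta\pi$ for some $\eta>0$, however small.

\begin{theorem}\label{thm:exist}
For a bounded function $\tau^*$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\tau^*$ is the data of an equilibrium state in $\R^d$ of some bounded $w$.
\item[(ii)] $\tau^*$ is the data of some nondegenerate admissible process.
\item[(iii)] Every function close enough to $\tau^*$ in $\|\cdot\|_\infty$ is the data of some
admissible process.
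\end{enumerate}
In this case $w$ is unique, and the maximizers of $\cS(P)$ under the constraint $\tau_P=\tau^*$
are exactly the equilibrium states of $w$ with these data.
\end{theorem}

In other words, the data generated by pair potentials form exactly the interior of the convex set
of bounded data generated by all admissible processes.

\begin{proof}
Given (i), uniqueness follows from \eqref{mono}, and the description of the maximizers follows
from \eqref{vp}.

\emph{(i) implies (ii).} An equilibrium state is admissible by \eqref{vp}. The density of
$P_\Delta$ at $\{x_1,\dots,x_n\}$, relative to $dx_1\cdots dx_n/n!$, is $e^{-H(x_1,\dots,x_n)}$
times the left side of \eqref{low}. Lemmas \ref{lem:low} and \ref{lem:cav} with $n=0,1,2$ give
nondegeneracy.

\emph{(ii) implies (iii).} Given a small bounded function $\delta$, we modify $P$ so that its
data change by exactly $\delta$. Define a function $\theta$ on the configurations charged by
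$\pi$ as follows. On pairs,
\[
\theta(\{x,y\})=\mathbf 1_W(x-y)\,\frac{|\Delta|\,\delta(x-y)}{|\Delta'\cap(\Delta'+x-y)|},
\]
where the denominator is at least $R^d$ when $x-y\in W$. On single particles $\theta$ is the
constant for which $\int N\theta\,d\pi=|\Delta|\,\delta(*)$. On the empty configuration it takes
the value for which $\int\theta\,d\pi=0$. Then $|\theta|$ is at most a constant times
$\|\delta\|_\infty$, so $|\theta|\le\eta$ for small $\delta$.

Tile space with translates of $\Delta$. Given $X$, proceed independently in each cell. Discard
its content $\xi$ with probability $\eta\,(d\pi/dP_\Delta)(\xi)\le1$, and in that case replace it
by a fresh sample from the probability measure proportional to $(\eta+\theta)\pi$. The law of the
cell becomes $P_\Delta-\eta\pi+(\eta+\theta)\pi=P_\Delta+\theta\pi$. Averaging over a uniform
shift of the tiling gives a stationary process $P'$.

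Every removed or inserted particle is at distance at least $R$ from the other cells. Pairs with
separation in $W$ therefore change only within cells, and the choice of $\theta$ gives
$\tau_{P'}=\tau^*+\delta$.

It remains to check that $P'$ is admissible. Each cell gains at most two particles, so second
moments and the energy outside $W$ stay finite. The energy inside $W$ changes by the finite
amount $\frac12\int_Wu_0e^{-u_0}\delta$. For the entropy, take a cube made of $n$ cells. Consider
the joint law of the old configuration, the $n$ decisions, and one fresh sample for each cell.
Compare it with a reference law consisting of a Poisson process, $n$ fair coins and $n$ Poisson
samples, all independent. The fresh samples have bounded density, so the relative entropy exceeds
that of the old configuration by at most a constant times $n$. The replacement map sends the
reference law to a Poisson process, and no map increases relative entropy. Relative entropy is
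also convex and increasing in the region, so the random shift preserves the bound per unit
volume. Thus $s(P')$ is finite.

\emph{(iii) implies (i).} We minimize $\Phi(w)=p(w)+\langle w,\tau^*\rangle$, the dual functional
used in \cite{CCL,CC,Shell,FH22}. The difficulty is to show that it has a bounded minimizer. We
do this in three steps.

\emph{Step 1: a bound in $L^1$.} For each small $\delta$ choose an admissible $P_\delta$ with
data $\tau^*+\delta$. If $w$ is bounded and $\Phi(w)\le\Phi(0)$, then \eqref{vp} gives
$-\langle w,\delta\rangle\le\Phi(0)-\cS(P_\delta)$, and likewise for $-\delta$. These $w$ thus
form a pointwise bounded family of functionals on $L^\infty$. By the uniform boundedness
principle there is $\Gamma\ge1$ such that
\be\label{L1}
\Phi(w)\le\Phi(0)\quad\Longrightarrow\quad\|w\|_1\le\Gamma .
\ee
Data are nonnegative, so (iii) also bounds $\tau^*$ away from zero. Enlarging $\Gamma$, we may
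assume $1/\Gamma\le\tau^*\le\Gamma$.

\emph{Step 2: a truncated problem.} Take $b>\Gamma$. Let $\mathcal K$ be the set of admissible
$P$ with $\cS(P)+b\|\tau_P\|_1\ge0$. This is an upper level set for the model $w\equiv-b$, so it
is compact and convex. Since $p\ge0$, it contains all equilibrium states of the models in the
ball $\|w\|_\infty\le b$. The function
\[
\mathcal L(P,w)=\cS(P)+\langle w,\tau^*-\tau_P\rangle
\]
is affine and upper semicontinuous in $P\in\mathcal K$, with maximum $\Phi(w)$. It is affine and
continuous in $w$ for the weak-$*$ topology, in which the ball is compact. By the minimax theorem
\cite{Fan} it has a saddle point $(P,w)$.

At the saddle point $w$ minimizes $\Phi$ on the ball, so $\|w\|_1\le\Gamma$ by \eqref{L1}. The
process $P$ is an equilibrium state of $w$. Finally $w$ minimizes
$\langle\cdot,\tau^*-\tau_P\rangle$ on the ball, which means that almost everywhere
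\be\label{kkt}
\tau_P\le\tau^*\ \text{ where } w<b,\qquad\tau_P\ge\tau^*\ \text{ where } w>-b .
\ee

\emph{Step 3: a bound in $L^\infty$ independent of $b$.} Since $|\mu|\le\Gamma<b$, relation
\eqref{kkt} gives $\rho=\tau^*(*)\le\Gamma$. Also $\langle w,\tau^*-\tau_P\rangle\le0$, so
$\cS(P)\ge\Phi(w)\ge-\Gamma^2$. The variational principle for the potential $u_0-\psi$ then
yields
\[
\tfrac12\int\psi\rho_2\le p(0,u_0-\psi)-\cS(P)\le p(0,u_0-\psi)+\Gamma^2 .
\]
Where $w<0$ we have $\tau_P\le\Gamma$ by \eqref{kkt}, and so $\frac12\int_Ww^-\rho_2\le\Gamma^2$.
As $u^-\le\psi+w^-\mathbf 1_W$, the attractive energy $\int u^-\rho_2$ is bounded independently
of $b$. Moreover $u\le\psi$ outside $W$. Lemma \ref{lem:low}, with $R$ in place of $r_0$,
therefore gives $Y\ge1/C_1$, where $C_1\ge1$ is independent of $b$.

On $W$ we have $\tau_P=e^{-w}Y$. The first part of \eqref{kkt} thus implies
$w\ge-\ln(\Gamma C_1)$ throughout $W$. This places $(\mu,u)$ in a class that does not depend on
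$b$, because \eqref{class} with $r_0=R$ requires no upper bound inside $W$. Lemma \ref{lem:cav}
now gives $Y\le C_2$ where $u_0$ is finite, with $C_2\ge1$ independent of $b$. The second part of
\eqref{kkt} implies $w\le\ln(\Gamma C_2)$ throughout $W$.

If $b$ exceeds $\Gamma$, $\ln(\Gamma C_1)$ and $\ln(\Gamma C_2)$, then $\|w\|_\infty<b$, and
\eqref{kkt} says that $\tau_P=\tau^*$.
\end{proof}

\subsubsection{Convergence of the feedback and choice of its coefficients}

Let $\tau^*$ be the data of an equilibrium state of $w^*$, and let $b\ge\|w^*\|_\infty$. Write
$[\,\cdot\,]_b$ for pointwise truncation to the interval $[-b,b]$. Let $a$ and $\kappa$ be any
positive constants for which \eqref{sc} holds. We consider two integral controllers, both started
from an arbitrary $w_1$ with $\|w_1\|_\infty\le b$.

The first works in a periodic box, where $w_n$ has unique data $\tau_n$. It accumulates the
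logarithmic error, as in \cite{Schommers,Soper,DC}, with a constant coefficient $\gamma$:
\be\label{ibi}
w_{n+1}=\big[\,w_n+\gamma\ln(\tau_n/\tau^*)\,\big]_b .
\ee
This is a damped and truncated grand canonical form of iterative Boltzmann inversion. Let $\chi$
be the supremum over $\|w\|_\infty\le b$ of the $L^2$ operator norm of the Hessian of $p$. It is
a susceptibility, and it is at most a constant times $L^d$. To check this, bound $\Var F$ by
$\E F^2$, and note that by Lemma \ref{lem:cav} the correlation function of order $k\le4$ is at
most $M^k$ times the product of its pair Boltzmann factors.

The second controller works in a periodic box or in $\R^d$. It accumulates the linear error of a
random estimate $\hat\tau_n$, with a decreasing coefficient:
\be\label{sa}
w_{n+1}=\big[\,w_n+\gamma_n(\hat\tau_n-\tau^*)\,\big]_b,\qquad\gamma_n=\frac{2}{\kappa(n+1)} .
\ee
We assume that $\E\|\hat\tau_n-\tau^*\|_2^2\le V$. We also assume that the mean of $\hat\tau_n$,
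given the past, is within $\varepsilon$ in $\|\cdot\|_2$ of the data of some equilibrium state of
$w_n$. The bias $\varepsilon$ can account for incomplete equilibration and for errors in the
target.

\begin{theorem}\label{thm:conv}
(a) If $0<\gamma\le a/\chi$, the iteration \eqref{ibi} satisfies
\[
\|w_{n+1}-w^*\|_2^2\le C\,(1-a\kappa\gamma)^n ,
\]
where $C$, like $a$ and $\kappa$, does not depend on $L$.

(b) For $n\ge2$ the iteration \eqref{sa} satisfies
\[
\E\|w_n-w^*\|_2^2\le\frac{4V}{\kappa^2n}+\frac{\varepsilon^2}{\kappa^2}.
\]
\end{theorem}

\begin{proof}
Once \eqref{sc} is known, both parts follow standard lines of convex optimization
\cite{Nesterov,NJLS}.

(a) The logarithmic mean $\zeta_n=(\tau_n-\tau^*)/\ln(\tau_n/\tau^*)$, taken equal to $\tau^*$
where $\tau_n=\tau^*$, lies in $[a,1/a]$. Pointwise minimization shows that $w_{n+1}$ minimizes
\[
\Psi_n(w)=\langle w-w_n,\tau^*-\tau_n\rangle
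+\frac1{2\gamma}\langle w-w_n,\zeta_n(w-w_n)\rangle
\]
over the ball $\|w\|_\infty\le b$. The gradient of $\Phi$ at $w_n$ is $\tau^*-\tau_n$, and
$\chi\le\zeta_n/\gamma$. Hence $\Phi(w_{n+1})\le\Phi(w_n)+\Psi_n(w_{n+1})$. Put
$t=a\kappa\gamma$, which is at most one because $a\le1$ and $\kappa\le\chi$. Comparing $w_{n+1}$
with $w_n+t(w^*-w_n)$ and using \eqref{sc},
\[
\Psi_n(w_{n+1})\le t\Big[\langle w^*-w_n,\tau^*-\tau_n\rangle+\tfrac\kappa2\|w^*-w_n\|_2^2\Big]
\le t\,[\Phi(w^*)-\Phi(w_n)] .
\]
So $\Phi(w_n)-\Phi(w^*)$ shrinks at least by the factor $1-t$ at each step. By \eqref{sc} this
difference is at least $\frac\kappa2\|w_n-w^*\|_2^2$. For $n=1$ it is at most
$\langle w_1-w^*,\tau^*-\tau_1\rangle\le(2b/a)\langle1,1\rangle$.

(b) Let $A_n=\E\|w_n-w^*\|_2^2$. Truncation does not increase the distance to $w^*$. Expanding
the square and using \eqref{mono},
\[
A_{n+1}\le(1-2\kappa\gamma_n)A_n+2\gamma_n\varepsilon\sqrt{A_n}+\gamma_n^2V
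\le(1-\kappa\gamma_n)A_n+\gamma_n\varepsilon^2/\kappa+\gamma_n^2V .
\]
For $B_n=A_n-\varepsilon^2/\kappa^2$ this gives $n(n+1)B_{n+1}\le(n-1)nB_n+4V/\kappa^2$.
Summation from $n=1$ proves the claim.
\end{proof}

In a periodic box one configuration per step is enough for part (b). Draw $X$ from the
equilibrium state of $w_n$ and use the test particle estimate \cite{Widom,SDA}
\[
\hat\tau_n(*)=\lambda_0(X),\qquad
\hat\tau_n(x)=\tfrac12e^{-w_n(x)}\lambda_0(X)\,[\lambda_x(X)+\lambda_{-x}(X)] .
\]
It is unbiased by \eqref{cavity}, and Lemma \ref{lem:cav} bounds $V$ independently of $L$. The
mean square error after $n$ samples is then $O(1/n)$ uniformly in the volume, with no binning of
the distances.

\section{Applications}\label{sec:appl}

\subsection{Lennard-Jones fluid}

In three dimensions the Lennard-Jones potential and its truncations at $L/2$ belong to a single
class. Theorem \ref{thm:stab} therefore applies at every state point, including the neighbourhood
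of the triple point studied in \cite{DC}. Let $u$ be the true potential, with RDF $g_0$, and let
$v$ be a reconstruction in the class, with the same density and with RDF $g$. Where
$u,v\le\bar u$ we have $|u-v|\le2e^{\bar u/2}|e^{-u/2}-e^{-v/2}|$. Hence
\[
\int_{\{u,v\le\bar u\}}(u-v)^2\le Ce^{\bar u}\,|K(g\|g_0)| .
\]
This gives quantitative content to the usual practice of validating a potential by comparing
RDFs. The bound deteriorates as $\bar u$ grows, in agreement with the instability inside the core
found in \cite{FH26b}.

The core does not have to be known in advance. By \eqref{bounds} the function $u+\ln g_0$ is
bounded, so one may take $u_0=-\ln g_0$ in $W$. If the potential is known outside $W$, for
instance because it is truncated at $R$, then $w^*$ is bounded and Theorem \ref{thm:conv} applies
for every sufficiently large $b$.

\subsection{Hard spheres with many-body forces}

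Let $u_0$ be the potential of hard spheres of diameter $r_0$. Let $P$ be a translation invariant
Gibbs measure of these spheres with additional bounded interactions of finite range, involving
any number of bodies, at any activity and temperature.

A sphere has a bounded number of neighbours within the range of the forces. The weight for
inserting it without overlap therefore lies between two positive constants $1/C$ and $C$. It
follows that $\rho_2\le C^2$. It also follows that the conditional density of the configuration
in a cube $\Delta$ is at most $C^N$, and at least $C^{-N}e^{-C|\Delta|}$ when there is no
overlap. The upper bound makes the entropy density finite, and the lower bound makes $P$
nondegenerate.

By Theorem \ref{thm:exist}, for every $R\ge r_0$ there is exactly one chemical potential and one
pair potential, consisting of the hard core and a bounded function supported in $W$, with an
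equilibrium state that reproduces the density of $P$ and its RDF on $W$. If the RDF is radial,
uniqueness makes the potential radial. Effective pair potentials for these systems thus exist in
the thermodynamic limit at all densities.

More generally, let $P$ be any stationary hard sphere process with finite entropy density and
bounded RDF, whether or not it is in equilibrium. Mixing it with an arbitrarily small fraction of
an equilibrium hard sphere state makes it nondegenerate, and the data of the mixture are then
reproduced exactly by a pair potential. This is a finite range form of the conjecture of
\cite{ZT}. Within the present family of potentials the admixture cannot always be omitted, since
by \eqref{bounds} no bounded correction gives an RDF that vanishes on a shell outside the core.

\section{Discussion and conclusions}\label{sec:disc}

The method of \cite{DC} rests on three premises: the constrained entropy maximum is described by
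a pair potential, a small relative entropy between RDFs identifies that potential, and an
integral controller builds it. Theorems \ref{thm:exist}, \ref{thm:stab} and \ref{thm:conv}
establish precise versions of these premises at every density, and the first of them covers
targets that are not pairwise additive. Two estimates take the place of the cluster expansion.
Identity \eqref{G2} bounds the response of the RDF from below using only local moments. Lemma
\ref{lem:low} upgrades an integral bound on the potential to a pointwise one.

Phase transitions do not obstruct the inversion. At a first order transition one model has
several sets of data, so the direct problem is discontinuous, whereas \eqref{mono} shows that the
inverse problem remains Lipschitz. For the same reason, the equilibrium state provided by Theorem
\ref{thm:exist} may be a mixture of phases.

The results have definite limits. The constants are uniform in the volume, but they depend on the
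class, and at liquid densities the proofs give values too pessimistic to serve as numerical error
bars. Theorem \ref{thm:stab} allows potentials of infinite range, while Theorems \ref{thm:exist}
and \ref{thm:conv} concern a finite window. We do not control the potential as $R\to\infty$, so
existence for an RDF prescribed at all distances remains open. In finite boxes we have used the
grand canonical ensemble, whereas the simulations of \cite{DC} are canonical. Finally, Theorem
\ref{thm:conv} counts controller updates. It does not bound the time needed to equilibrate a
Markov chain, and it does not cover the particular $\chi$-square tuning of the coefficients
adopted in \cite{DC}.

\begin{thebibliography}{99}
\bibitem{Henderson} R. L. Henderson, Phys. Lett. A \textbf{49}, 197 (1974).
\bibitem{FHJ} F. Frommer, M. Hanke, and S. Jansen, J. Math. Phys. \textbf{60}, 093303 (2019);
arXiv:1903.03317.
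\bibitem{Reatto} L. Reatto, Philos. Mag. A \textbf{58}, 37 (1988).
\bibitem{Schommers} W. Schommers, Phys. Rev. A \textbf{28}, 3599 (1983).
\bibitem{Soper} A. K. Soper, Chem. Phys. \textbf{202}, 295 (1996).
\bibitem{LL} A. P. Lyubartsev and A. Laaksonen, Phys. Rev. E \textbf{52}, 3730 (1995).
\bibitem{AL} N. G. Almarza and E. Lomba, Phys. Rev. E \textbf{68}, 011202 (2003).
\bibitem{Shell} M. S. Shell, J. Chem. Phys. \textbf{129}, 144108 (2008).
\bibitem{DC} M. D'Alessandro and F. Cilloco, Phys. Rev. E \textbf{82}, 021128 (2010).
\bibitem{CCL} J. T. Chayes, L. Chayes, and E. H. Lieb, Commun. Math. Phys. \textbf{93}, 57 (1984).
\bibitem{CC} J. T. Chayes and L. Chayes, J. Stat. Phys. \textbf{36}, 471 (1984).
\bibitem{Koralov} L. Koralov, J. Math. Phys. \textbf{48}, 053301 (2007).
\bibitem{FKT} F. Frommer, T. Kuna, and D. Tsagkarogiannis, \emph{An inversion formula for the
2-body interaction given the correlation functions}, arXiv:2604.14681.
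\bibitem{KLS} T. Kuna, J. L. Lebowitz, and E. R. Speer, J. Stat. Phys. \textbf{129}, 417 (2007).
\bibitem{ZT} G. Zhang and S. Torquato, Phys. Rev. E \textbf{101}, 032124 (2020).
\bibitem{FH22} F. Frommer and M. Hanke, Lett. Math. Phys. \textbf{112}, 71 (2022);
arXiv:2204.09293.
\bibitem{FH26a} F. Frommer and M. Hanke, \emph{(Non-)Hyperuniformity of second order statistics
of point processes}, arXiv:2607.00587.
\bibitem{FH26b} F. Frommer and M. Hanke, \emph{Spectral analysis of the linearized Henderson
problem}, arXiv:2612.28304.
\bibitem{Hanke} M. Hanke, J. Stat. Phys. \textbf{170}, 536 (2018); arXiv:1709.10387.
\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. \textbf{18}, 127 (1970).
\bibitem{NZ} X. X. Nguyen and H. Zessin, Math. Nachr. \textbf{88}, 105 (1979).
\bibitem{GZ} H.-O. Georgii and H. Zessin, Probab. Theory Relat. Fields \textbf{96}, 177 (1993).
\bibitem{G94} H.-O. Georgii, Probab. Theory Relat. Fields \textbf{99}, 171 (1994).
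\bibitem{G95} H.-O. Georgii, J. Stat. Phys. \textbf{80}, 1341 (1995).
\bibitem{Ginibre} J. Ginibre, Phys. Lett. A \textbf{24}, 223 (1967).
\bibitem{DF} D. Dereudre and D. Flimmel, \emph{Non-hyperuniformity of Gibbs point processes with
short-range interactions}, J. Appl. Probab. \textbf{61} (2024).
\bibitem{Fan} K. Fan, Proc. Natl. Acad. Sci. USA \textbf{39}, 42 (1953).
\bibitem{Nesterov} Yu. Nesterov, Math. Program. \textbf{140}, 125 (2013).
\bibitem{NJLS} A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro, SIAM J. Optim. \textbf{19},
1574 (2009).
\bibitem{Widom} B. Widom, J. Chem. Phys. \textbf{39}, 2808 (1963).
\bibitem{SDA} A. E. Stones, R. P. A. Dullens, and D. G. A. L. Aarts, Phys. Rev. Lett.
\textbf{123}, 098002 (2019).
\end{thebibliography}

\end{document}
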